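\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newenvironment{stmt}[1]%
  {\par\medskip\noindent{\bf #1. }\it}{\par\medskip}
\newenvironment{pf}%
  {\par\noindent{\em Proof:\ }}{\hfill$\square$\par\medskip}
\newcommand{\bcs}{\,\natural\,}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Convex decompositions of four-manifolds with matching contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a decomposition $X=X_1\cup X_2$ of a closed oriented smooth
four-manifold matched if $X_1$ and $-X_2$ are Stein domains inducing the
same contact structure on their common boundary. We prove that a
decomposition into two 2-handlebodies can be made matched, keeping the
homotopy types of both sides, exactly when $w_2(X)$ has an integral lift
$c$ with $c^2=3\sigma(X)+2(\chi(X_1)-\chi(X_2))$. It is enough to exchange
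one pair of discs. This settles a question of Akbulut and Matveyev. In
particular, a simply connected $X$ has a matched decomposition with $X_1$
contractible if and only if $b^-(X)$ is even. We also show that
h-cobordant simply connected four-manifolds differ by twisting a Stein cork
along a contact involution.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Stein domain} (a PC manifold, in the language of \cite{AM}) is a
compact complex surface with a strictly plurisubharmonic function that has
the boundary as its regular maximal level set. The complex tangencies to the
boundary form a contact structure. A decomposition $X=X_1\cup_Y X_2$ of a
closed oriented 4-manifold is {\em convex} if $X_1$ and $-X_2$ are Stein
domains. The 3-manifold $Y=\partial X_1=\partial(-X_2)$ then receives two
positive contact structures, and we call the decomposition {\em matched} if
they are equal.

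Of the two known existence theorems, one controls the topology of the pieces
and the other controls the contact structures. By a {\em 2-handlebody} we
mean a 4-manifold built from handles of index at most two.

\begin{stmt}{Theorem 1a}{\rm (S. Akbulut, R. Matveyev, \cite{AM})}
If $X=X_1\cup X_2$ is a decomposition into 2-handlebodies, then $X$ has a
convex decomposition $\tilde X_1\cup\tilde X_2$ with $\tilde X_i$ homotopy
equivalent to $X_i$.
\end{stmt}

\begin{stmt}{Theorem 1b}{\rm (R. \.I. Baykur, \cite{Ba})}
Every closed oriented smooth 4-manifold has a matched decomposition.
\end{stmt}

Breen \cite{Br} extended Theorem 1b to stably almost complex manifolds of
all even dimensions. Neither of these two results prescribes the homotopy
types of the pieces. Question 1 of \cite{AM} asks whether the decomposition
in Theorem 1a can be matched, and Quinn raises a related question in
\cite[\S2.3]{Q}.

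We give a complete answer in Theorem 3. A matched decomposition has a Chern
class $c\in H^2(X;\Z)$, which satisfies
\begin{equation}\label{cond}
c\equiv w_2(X)\pmod 2,\qquad
c^2=3\sigma(X)+2\bigl(\chi(X_1)-\chi(X_2)\bigr).
\end{equation}
So the answer is negative for $S^4=(S^1\times B^3)\cup(B^2\times S^2)$, for
example. The main point is that there is no other obstruction. Every
solution $c$ of \eqref{cond} is realized by trading a single disc of $X_1$
for a single disc of $X_2$, and this does not even change $X_i\times I$.
With a theorem of Quinn, the hypothesis on handles can be replaced by the
necessary homotopy-theoretic one (Corollary 1). Section 5 applies the method
to Stein fillings and to corks.

Several ingredients come from earlier work. Trading discs across $Y$ is the
method of \cite{AM}. Carving out a disc to make a handlebody Stein appears
in Akbulut and Karakurt \cite{AK}. Matching boundaries by passing through
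overtwisted structures goes back to Etnyre and Fuller \cite{EFu} and is used
in \cite{Ba}. The closest result is due to Lazarev \cite{L}, who attaches
the handles of several cobordisms to one overtwisted manifold at once. He
shows that $k$ Weinstein domains with almost contactomorphic boundaries can
be enlarged so that their boundaries become contactomorphic. In dimensions
at least six his enlargements are smoothly trivial, but in dimension four
they add $k-1$ two-handles and so change the homotopy type. The new step
here is to link two Legendrian knots so that each 2-handle homotopically
cancels a 1-handle on the opposite side. This is done in Section 2.

Manifolds are smooth, compact, connected and oriented, and plane fields are
oriented. We write $\nu D$ for a small tubular neighborhood of $D$, and
$\xi(L)$ for the result of Legendrian surgery on a link $L$.

\section{Clasps of Legendrian links}

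Let $Y$ be a closed 3-manifold. Consider pairs $(A,B)$ of disjoint oriented
links in $Y$. We say that $(A,B)$ and $(A',B')$ are {\em similar} if there
are diffeomorphisms $f,g$ of $Y$, isotopic to the identity, such that
\begin{itemize}
\item $f(A)=A'$, and $f(B)$ is homotopic to $B'$ in $Y\setminus A'$;
\item $g(B)=B'$, and $g(A)$ is homotopic to $A'$ in $Y\setminus B'$.
\end{itemize}
This is an equivalence relation, and isotopic pairs are similar. We shall
see that, up to similarity, a contact isotopy can do whatever a smooth one
can. We need three facts about crossing changes.

{\bf 1.} {\em Crossing changes can be made simultaneously.}
A generic homotopy of a link is an isotopy interrupted by finitely many
crossing changes. Run it backwards. At each crossing leave a short arc
joining the two strands, and from then on carry it along by the ambient
isotopy. By general position the arcs miss the crossing points still to
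come. We end with disjoint arcs attached to the initial link, such that
changing one crossing in a thin ball around each arc produces a link
isotopic to the final one.

In particular, a null-homotopic knot lies in a handlebody in which it is
null-homotopic. Indeed, start from an unknot in a ball, and add to the ball
a neighborhood of the arcs.

{\bf 2.} {\em Inside a ball only the linking number matters.}
Let $T$ be a ball containing disjoint proper oriented arcs $a$ and $b$, each
of them unknotted. Let $\psi$ be a diffeomorphism supported in the interior
of $T$, with $\psi(b)\cap a=\emptyset$. Regard $T$ as a ball in $S^3$, close
the arcs up outside $T$ to disjoint knots $\hat a,\hat b$, and put
\[
\ell(\psi)=\mathrm{lk}(\hat a,\psi\hat b)-\mathrm{lk}(\hat a,\hat b)
=\mathrm{lk}(\psi^{-1}\hat a,\hat b)-\mathrm{lk}(\hat a,\hat b).
\]
Both $T\setminus a$ and $T\setminus b$ have fundamental group $\Z$. Hence
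$\ell(\psi)$ determines, up to homotopy with fixed ends, both the arc
$\psi(b)$ in $T\setminus a$ and the arc $\psi^{-1}(a)$ in $T\setminus b$.

{\bf 3.} {\em If $a$ and $b$ are Legendrian, every integer equals
$\ell(\psi)$ for the end $\psi$ of a contact isotopy supported in the
interior of $T$.}
It suffices to show that, from any position of $b$, the linking number can
be changed both by $+1$ and by $-1$. Join $a$ to $b$ by an embedded
Legendrian arc $\gamma$ which meets them only at its ends and is not tangent
to them. Near $\gamma$ choose coordinates in which the contact form is
$dz-y\,dx$ and $\gamma=\{x=z=0,\ 0\le y\le1\}$. In a thin neighborhood of
$\gamma$, the fronts of $a$ and $b$ are the graphs of functions $u_0$ and
$u_1$ with $u_i(0)=0$ and $u_i'(0)=i$. They cross once.

Change $u_1$ on a very short interval, keeping its slope in
$(-\delta,1+\delta)$ for a small $\delta>0$, so that the graphs cross
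transversally three times. Linear interpolation gives a Legendrian isotopy
of $b$ inside the neighborhood, and it extends to a contact isotopy
supported there. All three crossings have the sign of the original one, so
the linking number changes by that sign. The sign records whether $a$ and
$b$ run in the same $x$-direction. It is reversed if we let $\gamma$ arrive
at $b$ from the other side in the contact plane.

\begin{stmt}{Lemma 1}
Let $A$ and $B$ be Legendrian links in a closed contact 3-manifold $Y$. Let
$A',B'$ be disjoint links, smoothly isotopic to $A$ and to $B$ respectively.
After a contact isotopy applied to $B$ alone, $(A,B)$ is similar to
$(A',B')$. In particular, such an isotopy can achieve the following.
\begin{itemize}
\item[(a)] If $B$ is an unknot, then $B$ is null-homotopic in
$Y\setminus A$, and $A$ is homotopic in $Y\setminus B$ to a link that misses
a spanning disc of $B$.
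\item[(b)] If $A$ and $B$ are null-homotopic knots, then each is homotopic,
in the complement of the other, to a meridian of the other.
\end{itemize}
\end{stmt}

\begin{pf}
We may assume that $A\cap B=\emptyset$ and $A'=A$. Apply {\bf 1} to a
generic isotopy from $B$ to $B'$, keeping $A$ fixed. It shows that $(A,B')$
is isotopic to $(A,\phi B)$, where $\phi$ is supported in disjoint balls,
each meeting $A$ and $B$ in one unknotted arc. By {\bf 3} there is a contact
isotopy supported in these balls whose end $\psi$ has the same invariant
$\ell$ as $\phi$ in each of them. By {\bf 2}, $\phi B$ is homotopic to
$\psi B$ in $Y\setminus A$, and $\phi^{-1}A$ is homotopic to $\psi^{-1}A$ in
$Y\setminus B$. So $f=\mathrm{id}$ and $g=\psi\phi^{-1}$ show that
$(A,\phi B)$ is similar to $(A,\psi B)$.

The properties in (a) and (b) are invariant under similarity, so it remains
to realize them by smooth isotopies. For (a), shrink $B$ into a ball that
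misses $A$. For (b), choose by {\bf 1} handlebodies in which $A$ and $B$ are
null-homotopic. Make them disjoint by an isotopy, which is possible because
their spines are graphs. Each knot is now null-homotopic in the complement
of the other. One crossing change between $A$ and $B$ multiplies the class
of each knot by a meridian of the other.
\end{pf}

\section{Handlebodies and Stein discs}

We use two theorems of Eliashberg.

\begin{stmt}{Theorem 2a}{\rm (Ya. Eliashberg, \cite{E2}; see also
\cite{G,CE})}
The structure of a Stein domain, or of a Stein cobordism, extends over
1-handles attached to its convex boundary. It also extends over 2-handles
attached along a Legendrian link $L$ with framing one less than the contact
framing, and the contact structure $\xi$ on the boundary is then replaced by
$\xi(L)$.
\end{stmt}

We think of these as Weinstein handles, so that attaching one changes
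nothing away from its attaching sphere. A Weinstein structure deforms to a
Stein structure \cite{CE}, and by Gray's theorem the deformation may be
taken to fix the contact structure on the boundary.

\begin{stmt}{Theorem 2b}{\rm (Ya. Eliashberg, \cite{E1})}
On a closed 3-manifold, every path of plane fields from an overtwisted
contact structure $\zeta$ to another overtwisted contact structure is
homotopic, with fixed ends, to a path $(\phi_t)_*\zeta$, where $\phi_t$ is
an isotopy.
\end{stmt}

The theorem in \cite{E1} is a homotopy equivalence between the spaces of
contact structures and of plane fields that are fixed near an overtwisted
disc. To obtain the form above, first make overtwisted discs of the two
structures coincide by an isotopy. Since $\pi_1(S^2)=0$, the path can then
be made constant near the disc. Now apply \cite{E1} and Gray's theorem.

\medskip
Let $Y$ be a boundary component of a 4-manifold $Z$, and let $\zeta$ be a
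contact structure on $Y$. A properly embedded disc $D\subset Z$ with
boundary $U\subset Y$ will be called a {\em Stein disc} for $\zeta$ if:
\begin{itemize}
\item[(S1)] $U$ is Legendrian and null-homotopic in $Y$, and the framing
induced by $D$ is one less than the contact framing;
\item[(S2)] $Z^\circ=Z\setminus\nu D$ is a Stein domain or a Stein
cobordism, with convex boundary $\zeta(U)$;
\item[(S3)] the 3-disc $D\times I$ is boundary-parallel in $Z\times I$
(away from the concave end, if there is one).
\end{itemize}
Condition (S2) makes sense because carving out $D$ changes $Y$ by surgery on
$U$ with the framing induced by $D$.

Here is the basic example. Let $\xi_-$ be the overtwisted structure on $S^3$
supported by the negative Hopf band. The core $U_0$ of a page is a
Legendrian unknot with Thurston--Bennequin number $+1$; it is one of the
non-loose unknots of \cite{EFr}. Legendrian surgery on $U_0$ cancels the
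monodromy, so $\xi_-(U_0)$ is the tight structure on $S^1\times S^2$. Now
let $\xi$ be any contact structure on $Y$. Put $\xi\#\xi_-$ on the top of
$Y\times I$, and push a spanning disc of $U_0$ from the second summand into
the interior. The complement of this disc is the trivial Stein cobordism on
$(Y,\xi)$ with one 1-handle attached. Thus
\begin{equation}\label{collar}
\text{$Y\times I$ contains a Stein disc for $\xi\#\xi_-$, with concave end
$(Y,\xi)$.}
\end{equation}

Two codimension zero submanifolds $Z,\tilde Z$ of a 4-manifold $X$ are
{\em stably isotopic} if $Z\times I$ and $\tilde Z\times I$, with corners
rounded, are isotopic in $X\times\R$. They are then simple homotopy
equivalent {\em over $X$}, that is, by a map which commutes up to homotopy
with the inclusions.

\begin{stmt}{Lemma 2}
Let $X=Z_1\cup_Y(-Z_2)$, and let $D_i\subset Z_i$ be Stein discs for the
same contact structure $\zeta$ on $Y$. After an isotopy of $Z_2$ that
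restricts to a contact isotopy of $Y$, the discs are disjoint, and
\[
\tilde Z_1=Z_1^\circ\cup\nu D_2,\qquad \tilde Z_2=Z_2^\circ\cup\nu D_1
\]
are Stein and induce the same contact structure on their common boundary.
Each $\tilde Z_i$ is stably isotopic to $Z_i$, relative to its concave end
if it has one.
\end{stmt}

\begin{pf}
Apply Lemma 1(b) to the knots $U_i=\partial D_i$. Extend the contact isotopy
over a collar in $Z_2$, and use it to move $D_2$ and the Stein structure of
$Z_2^\circ$. By (S1), $\nu D_2$ is a 2-handle attached to $Z_1^\circ$ along
the Legendrian knot $U_2$, with framing one less than the contact framing.
So $\tilde Z_1$ is Stein with convex boundary $\zeta(U_1\cup U_2)$. The same
holds for $\tilde Z_2$. Legendrian surgery is well defined up to an isotopy
supported in the surgery tori, so we can make the two contact structures
equal.

By (S3), $Z_1^\circ\times I$ is obtained from a 5-manifold $Z_*$ by
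attaching a 1-handle, over which the meridian $\mu$ of $U_1$ runs exactly
once. Both $Z_1\times I$ and $\tilde Z_1\times I$ are obtained by adding one
more 2-handle, along $\mu$ and along $U_2$ respectively. These circles are
homotopic in $Y\setminus\nu U_1$. They are therefore isotopic in the
4-manifold $\partial(Z_1^\circ\times I)$. So in both cases the 2-handle
cancels the 1-handle, whatever its framing, and both manifolds shrink onto
$Z_*$ by an isotopy. The argument for $Z_2$ is the same.
\end{pf}

Next we find Stein discs in an arbitrary 2-handlebody $Z$. Let $J$ be an
almost complex structure on $Z$, inducing the plane field $\xi_J$ on
$Y=\partial Z$. Write $Z=H\cup V$, where $H$ is the union of the 0- and
1-handles, $P=\partial H$, and $V$ is $P\times I$ with 2-handles attached
along a link $L$. Choose a tube $B^3\times I\subset V$ running from $P$ to
$Y$.

The space $SO(4)/U(2)=S^2$ is simply connected. So after a homotopy, $J$ is
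the standard Stein structure on $H$, and on the tube it is the $I$-invariant
structure defined by the contact planes of a Darboux ball. Replace this
Darboux ball by its connected sum with $(S^3,\xi_-)$. We get an almost
complex structure $J^-$ on $V$, which induces the overtwisted structure
$\eta=\xi_{\st}\#\xi_-$ on $P$ and the plane field $\xi_J\#\xi_-$ on $Y$.

\begin{stmt}{Lemma 3}
The structure $J^-$ is homotopic, relative to $P$, to that of a Stein
cobordism on $V$ whose convex boundary $(Y,\zeta)$ is overtwisted. The
manifold $Z$ contains a Stein disc $D$ for $\zeta$. Moreover,
$R=H\cup\nu D$ deformation retracts onto $H$, and the structures on $V$ and
on $Z^\circ$ agree over $Z\setminus R$.
\end{stmt}

\begin{pf}
The first assertion is a standard use of overtwisted discs. Fix a
trivialization of $\eta$. The pair $(V,P)$ has only 2-cells. So an almost
complex structure on $V$ inducing $\eta$ is determined, up to homotopy
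relative to $P$, by the values of its relative Chern class on the 2-handles,
and the parities of these values are fixed. For a Stein handle the value is
the rotation number of the attaching circle \cite[Proposition 2.3]{G}.

Make $L$ Legendrian and disjoint from an overtwisted disc. A neighborhood of
that disc contains as many disjoint overtwisted discs as we like. Connected
sum with the boundary of one of them raises the contact framing of a
component by one, and stabilization lowers it by one. Neither operation
changes the smooth link type, and each changes the rotation number by
$\pm1$, with the sign at our disposal. We can therefore give each component
the framing required by Theorem 2a and any rotation number of the correct
parity, leaving one overtwisted disc untouched. This realizes $J^-$, and
$\zeta=\eta(L)$ is overtwisted.

Now keep $L$ fixed, and move the unknot $U_0\subset(P,\eta)$ by Lemma 1(a).
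We obtain a Legendrian unknot $U$ which is null-homotopic in $P\setminus L$,
and a spanning disc $\Delta$ of $U$ such that $L$ can be homotoped off
$\Delta$ in $P\setminus U$. Push $\Delta$ into $H$ to get a disc $D_0$, and
put $D=D_0\cup(U\times I)\subset H\cup V$. Then (S1) holds, and
$R=H\cup(\nu U\times I)$ retracts onto $H$.

The manifold $H^\circ=H\setminus\nu D_0\cong H\bcs(S^1\times B^3)$ has only
0- and 1-handles. Its boundary carries $\eta(U)$, which is contactomorphic
to $\eta(U_0)$ and hence tight. A connected sum of copies of $S^1\times S^2$
has only one tight structure up to isotopy. So $\eta(U)$ is induced by a
Stein structure on $H^\circ$. The link $L$ is still Legendrian in
$\partial H^\circ$, with the same contact framing. By Theorem 2a, $Z^\circ$
is Stein with boundary $\eta(U\cup L)=\zeta(U)$. This proves (S2). Outside
$R$ we have used the same collar and the same handles as for $V$.

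Finally, the homotopy that moves $L$ off $\Delta$ lifts to an isotopy in the
4-manifold $(P\setminus U)\times I$. Apply it to the attaching circles of
the 2-handles of $Z\times I$. The pair $(Z\times I,D\times I)$ does not
change, and the handles now miss the parallelism between $D_0\times I$ and
the boundary of $H\times I$. This proves (S3).
\end{pf}

\section{Matched Decomposition Theorem}

Let $X=X_1\cup_YX_2$ be a decomposition of a closed 4-manifold. Glue $TX_1$
to $T(-X_2)$ by the identity on $TY$, sending outward normal to outward
normal. This gives an oriented 4-plane bundle $E$ over $X$. The gluing
differs from that of $TX$ by a reflection, so $E\oplus\R\cong TX\oplus\R$.
Outward vector fields on the two sides glue to a section of $E$. Hence
\begin{equation}\label{classes}
w_2(E)=w_2(X),\qquad p_1(E)=3\sigma(X),\qquad e(E)=\chi(X_1)-\chi(X_2).
\end{equation}
Up to homotopy, a complex structure on $E$ is the same as a pair of almost
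complex structures on $X_1$ and $-X_2$ that induce the same plane field on
$Y$. In particular, a matched decomposition makes $E$ a complex bundle. We
call $c_1(E)$ the {\em Chern class} of the decomposition.

\begin{stmt}{Theorem 3}
Let $X=X_1\cup_YX_2$ be a decomposition of a closed oriented smooth
4-manifold into two 2-handlebodies, and let $c\in H^2(X;\Z)$. The following
are equivalent.
\begin{itemize}
\item[(i)] $c\equiv w_2(X)\pmod 2$ and
$c^2=3\sigma(X)+2(\chi(X_1)-\chi(X_2))$.
\item[(ii)] There is a matched decomposition $X=\tilde X_1\cup\tilde X_2$
with Chern class $c$ and with $\tilde X_i$ homotopy equivalent to $X_i$.
\item[(iii)] There are disjoint properly embedded discs $D_i\subset X_i$
such that
\[
\tilde X_1=(X_1\setminus\nu D_1)\cup\nu D_2,\qquad
\tilde X_2=(X_2\setminus\nu D_2)\cup\nu D_1
\]
form a matched decomposition with Chern class $c$, and $\tilde X_i$ is
stably isotopic to $X_i$ for $i=1,2$.
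\end{itemize}
\end{stmt}

\begin{pf}
Clearly (iii) implies (ii). A complex bundle of rank two has
$c_1\equiv w_2$ and $c_1^2=p_1+2e$, so (ii) implies (i) by \eqref{classes}.

Assume (i). Choose a spin$^c$ structure on $E$ with determinant $c$. Its
positive spinor bundle has Euler number $(c^2-p_1(E)-2e(E))/4=0$. A
nowhere zero section of it gives $E$ a complex structure with $c_1(E)=c$.
Thus we have almost complex structures $J_1$ on $Z_1=X_1$ and $J_2$ on
$Z_2=-X_2$ inducing the same plane field on $Y$.

Write $Z_i=H_i\cup V_i$ as in Section 3, and put $V=V_1\cup V_2$. Construct
$J_1^-$ and $J_2^-$ using two tubes that end on the same ball in $Y$. They
again induce the same plane field on $Y$, so they define a complex structure
on $E|_V$. It differs from the old one only on a tube $B^3\times I$, and
$H^2(B^3\times I,S^2\times I)=0$. So its Chern class is still $c|_V$.

By Lemma 3, $J_i^-$ is homotopic to a Stein structure on $V_i$ with
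overtwisted convex boundary $(Y,\zeta_i)$, and $Z_i$ contains a Stein disc
$D_i$ for $\zeta_i$. The two homotopies trace a path of plane fields from
$\zeta_2$ to $\zeta_1$. By Theorem 2b this path is homotopic to the trace of
an isotopy of $Y$. Extend the isotopy over a collar of $Y$ in $V_2$, and
push forward all the structures on $Z_2$. Now $\zeta_1=\zeta_2$, and the
path has become null-homotopic. Consequently the Stein structures on $V_1$
and $V_2$ glue to a complex structure $E'$ on $E|_V$ with $c_1(E')=c|_V$.

Apply Lemma 2 to $D_1$ and $D_2$. We obtain a matched decomposition as in
(iii), and only its Chern class remains to be identified. The isotopy in
Lemma 2 preserves the plane field on $Y$ at all times, so it does not change
$c_1(E')$. Let $R$ be the union of the disjoint sets
$R_i=H_i\cup\nu D_i$. Nothing outside $R$ is affected by the exchange of the
discs. So, by the last assertion of Lemma 3, the complex bundle $\tilde E$
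of the new decomposition agrees with $E'$ over $X\setminus R$. Since $R$ has
the homotopy type of a graph, $H^2(X,X\setminus R)\cong H_2(R)=0$. Hence
restriction to $X\setminus R$ is injective on $H^2(X;\Z)$, and
$c_1(\tilde E)=c$.
\end{pf}

The hypothesis on handles can be removed by the following result, in which
chains have coefficients in $\Z[\pi_1X]$.

\begin{stmt}{Theorem 4}{\rm (F. Quinn, \cite[Corollary 1.4 and the remark
after it]{Q})}
Let $K_1,K_2\to X$ be maps of finite 2-complexes to a closed smooth
4-manifold. Suppose that the composition
\[
C_*(K_1)\to C_*(X)\simeq C^{4-*}(X)\to C^{4-*}(K_2)
\]
has a null-homotopy for which the induced map $C_*(K_1)\to C^{4-*}(X,K_2)$
is a simple chain equivalence. Then $X$ decomposes into two 2-handlebodies
that are simple homotopy equivalent over $X$ to $K_1$ and $K_2$.
\end{stmt}

\begin{stmt}{Corollary 1}
Let $X=X_1\cup X_2$ be any decomposition of a closed oriented smooth
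4-manifold along a hypersurface. There is a matched decomposition with Chern
class $c$, whose pieces are simple homotopy equivalent over $X$ to $X_1$ and
$X_2$, if and only if $c$ satisfies \eqref{cond} and both $X_i$ have the
simple homotopy type of finite 2-complexes.
\end{stmt}

\begin{pf}
The conditions are necessary by \eqref{classes} and because Stein domains
are 2-handlebodies. Conversely, let $K_i\to X_i$ be simple homotopy
equivalences. Lefschetz duality and excision give a simple equivalence
$C_*(X_1)\simeq C^{4-*}(X,X_2)$ that lifts the duality of $X$. So Theorem 4
applies, and then Theorem 3 does.
\end{pf}

\begin{stmt}{Corollary 2}
A closed simply connected smooth 4-manifold $X$ has a matched decomposition
with $X_1$ contractible if and only if $b^-(X)$ is even. It has one with
$X_2$ contractible if and only if $b^+(X)$ is even. The other piece can be
taken simply connected.
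\end{stmt}

\begin{pf}
If $X_1$ is contractible, the equation in \eqref{cond} reads
$c^2=\sigma-4b^-$. Since $c^2\equiv\sigma\pmod 8$, this forces $b^-$ to be
even.

Suppose that $b^-$ is even. By Donaldson's theorem \cite{D} and the
classification of indefinite forms, the intersection form is either
diagonal, or even with a hyperbolic summand. In the first case let $c$ have
coordinate $3$ on half of the negative generators and $1$ on all the other
generators. In the second case $\sigma-4b^-=8k$ for some integer $k$, and we
take $c=(2,2k)$ in the hyperbolic summand. In both cases $c$ is
characteristic and $c^2=\sigma-4b^-$. Apply Corollary 1 to a ball and its
complement, which has the simple homotopy type of a wedge of 2-spheres. For
the second assertion, reverse the orientation of $X$.
\end{pf}

For example, neither piece of a matched decomposition of $S^2\times S^2$ or
of the K3 surface can be contractible. In contrast, every closed simply
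connected 4-manifold has a convex decomposition with a contractible piece
\cite{AM}.

\section{Stein fillings and corks with contact twist}

Theorem 3 has a one-sided version, in which the given contact structure may
be overtwisted.

\begin{stmt}{Theorem 5}
Let $Z$ be a 2-handlebody with an almost complex structure $J$, and let
$\xi$ be a contact structure on $Y=\partial Z$ homotopic to $\xi_J$. Then
$Z=\tilde Z\cup(-W)$, where:
\begin{itemize}
\item $W$ is a Stein cobordism from $(Y,\xi)$ to some
$(\tilde Y,\tilde\xi)$, with one 1-handle and one 2-handle, and $W\times I$
is a product relative to $Y\times I$;
\item $\tilde Z$ is a Stein filling of $(\tilde Y,\tilde\xi)$, the inclusion
$\tilde Z\subset Z$ is a homotopy equivalence, and
$\tilde Z\times I\cong Z\times I$.
\end{itemize}
\end{stmt}

\begin{pf}
By Lemma 3 and Theorem 2b, $Z$ contains a Stein disc for $\xi\#\xi_-$. By
\eqref{collar}, so does $Y\times I$. Apply Lemma 2 to
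$Z\cup-(Y\times I)\cong Z$.
\end{pf}

Etnyre and Honda \cite{EH} constructed Stein cobordisms from any contact
3-manifold to a Stein fillable one, with no control of their homology.
Mukherjee \cite{Mu} constructed ribbon homology cobordisms from any
3-manifold to a Stein fillable one, with no contact structure prescribed on
the lower end. Iterating Theorem 5 gives a version of Lazarev's theorem in
dimension four that preserves homotopy types.

\begin{stmt}{Theorem 6}
Let $Z_0,\dots,Z_k$ be 2-handlebodies with the same boundary $Y$. Suppose
that $Z_1,\dots,Z_k$ carry almost complex structures inducing homotopic
plane fields on $Y$. Then there are 2-handlebodies
$\tilde Z_0,\dots,\tilde Z_k$ with a common boundary such that:
\begin{itemize}
\item $\tilde Z_1,\dots,\tilde Z_k$ are Stein fillings of one contact
structure;
\item $\tilde Z_i$ has the homotopy type and the intersection form of $Z_i$,
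and $\tilde Z_i\times I\cong Z_i\times I$, for all $i$;
\item $\tilde Z_i\cup(-\tilde Z_j)\cong Z_i\cup(-Z_j)$ for all $i$ and $j$.
\end{itemize}
\end{stmt}

\begin{pf}
Choose a contact structure $\xi$ in the given homotopy class, by the
Lutz--Martinet theorem, and apply Theorem 5 to $Z_1$. Replace $Z_1$ by
$\tilde Z_1$, every other $Z_j$ by $Z_j\cup W$, and $\xi$ by $\tilde\xi$.

Each new manifold is a 2-handlebody related to the old one by an inclusion
that is a homotopy equivalence, and its product with $I$ is unchanged. In
particular its double is unchanged. The union of $\tilde Z_1$ with
$-(Z_j\cup W)$ is $Z_1\cup(-Z_j)$. For $i,j\ne1$ we have inserted
$W\cup_{\tilde Y}(-W)$ between $Z_i$ and $-Z_j$. This is the part of
$\partial(W\times I)$ complementary to $Y\times I$, so it is diffeomorphic
to $Y\times I$ relative to the boundary.

An almost complex structure on $Z_j$ whose plane field is homotopic to $\xi$
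extends over $W$ so as to induce $\tilde\xi$. If $Z_j$ is a Stein filling of
$\xi$, then $Z_j\cup W$ is a Stein filling of $\tilde\xi$. So we can repeat
the step for $Z_2,\dots,Z_k$ in turn, and no step spoils the earlier ones.
\end{pf}

We now turn to corks.

\begin{stmt}{Theorem 7}{\rm (See \cite{CFHS,M}, and \cite[\S5]{AM} for this
form)}
Let $M_1$ and $M_2$ be h-cobordant closed simply connected smooth
4-manifolds. There are 2-handlebodies $A_1$, $A_2$ and $-N$ with a common
boundary such that $M_i\cong A_i\cup N$, the $A_i$ are contractible, and
$A_i\cup(-A_j)\cong S^4$ for all $i,j\in\{1,2\}$.
\end{stmt}

Akbulut and Matveyev showed that these pieces can be made Stein. We show
that the regluing can respect the contact structure.

\begin{stmt}{Theorem 8}
For $M_1$ and $M_2$ as above, there are a contractible Stein domain $A$, an
involution $\tau$ of $\partial A$ that preserves its oriented contact
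structure, and a manifold $N'$, such that
\[
M_1\cong A\cup N',\qquad M_2\cong A\cup_\tau N'.
\]
Both decompositions can in addition be made matched if and only if
$b^-(M_1)$ is even.
\end{stmt}

\begin{pf}
The common boundary in Theorem 7 is a homology sphere. There the homotopy
class of a plane field is determined by the number $c_1^2-2\chi-3\sigma$ of
an almost complex filling \cite[\S4]{G}. This number is $-2$ for both $A_1$
and $A_2$. So Theorem 6 applies to $Z_0=-N$, $Z_1=A_1$ and $Z_2=A_2$.

If $b^-(M_1)$ is even, take the class $c$ from the proof of Corollary 2. As
in the proof of Theorem 3, it gives almost complex structures on $A_1$ and
$-N$ with the same plane field. In this case we include $-N$ among the
manifolds that Theorem 6 makes Stein.

We may therefore assume that $A_1$ and $A_2$, and also $-N$ if $b^-$ is
even, are Stein fillings of the same $(Y,\xi)$, while all the conclusions of
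Theorem 7 still hold. Following the boundary sum trick of \cite{M,AM}, put
\[
A=A_1\bcs A_2,\qquad -N'=(-N)\bcs A_2 .
\]
The standard Weinstein 1-handle has the symmetry
$(x_1,y_1,x_2,y_2)\mapsto(-x_1,-y_1,x_2,y_2)$, which preserves the Liouville
form and exchanges the two feet. Attach the feet to the same Darboux ball in
the two copies of $Y$, by maps that correspond under this symmetry. Then
$(Y\#Y,\xi\#\xi)$ has a contact involution $\tau$ exchanging the summands,
and $\tau$ extends to a diffeomorphism $A_1\bcs A_2\to A_2\bcs A_1$. Hence
\begin{align*}
A\cup N'&\cong(A_1\cup N)\,\#\,(A_2\cup(-A_2))\cong M_1\# S^4,\\
A\cup_\tau N'&\cong(A_2\cup N)\,\#\,(A_1\cup(-A_2))\cong M_2\# S^4 .
\end{align*}
If $b^-$ is even, then $-N'$ is also a Stein filling of $\xi\#\xi$, so both
decompositions are matched. If $b^-$ is odd, Corollary 2 shows that they
cannot be.
\end{pf}

\section{Questions and remarks}

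{\bf Remark 1.} In posing their question, Akbulut and Matveyev note that the
two contact structures can be made homotopic. Our proof that (ii) implies
(i) uses only a homotopy of plane fields. So, if the homotopy types are to
be kept, that statement also requires a solution of \eqref{cond}. When
$b_2(X)=0$, a solution exists exactly when $\chi(X_1)=\chi(X_2)$. When the
intersection form is indefinite, a solution exists exactly when
$\chi(X_1)-\chi(X_2)+\sigma(X)$ is divisible by four.

{\bf Remark 2.} In Theorem 3 one cannot do with no exchange at all, or even
keep the pieces up to homeomorphism. The decomposition of $\mathbb{CP}^2$
into a ball $X_1$ and its complement $X_2$ satisfies \eqref{cond}. But
$X_2$ has boundary $S^3$, and the only Stein filling of $S^3$ is the ball
\cite{CE}.

{\bf Question 1.} When $b^-$ is odd, Theorem 8 asserts nothing about a Stein
structure on $-N'$. Can $-N'$ be made Stein, necessarily with a different
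contact boundary, while $\tau$ remains a contactomorphism of $\partial A$?

{\bf Question 2.} Does Theorem 6 hold for infinite families? For instance,
is there one contact homology sphere that has, for every even $a\geq 0$ and
every $b\geq0$, a simply connected Stein filling with $b^+=a$ and $b^-=b$?
Any finite set of such pairs is realized, by applying Theorem 6 to punctured
connected sums of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.

\end{document}
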